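# Exact Priorities for Asynchronous Sessions: Complete Typing of Reactive Cyclic Process Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The type system APCP of van den Heuvel and Pérez uses priorities to show that asynchronous, cyclically connected processes are deadlock free and reactive. Its guarantee holds in one direction only, since many reactive processes have no typing. We present IPCP, a priority-based system in which a closed program is typable *if and only if* it is reactive. We then study the typings that are definable in Presburger arithmetic, which can be checked mechanically. They cover strictly more processes than APCP, and they are complete for two classes: programs with finite session types and arbitrary recursion, and periodic networks with arbitrary communication rates. Typability is EXPTIME-complete for the first class and coNP-complete for the second. No system with decidable checking is sound and complete for all programs.

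## 1. Introduction

Session types ensure that the two ends of a channel follow complementary protocols. This does not prevent processes from waiting on each other across different channels. The standard remedy for cyclic networks, due to Kobayashi [Kob02, Kob06], is to number communications with *priorities*, so that an action may block only actions with larger numbers. Padovani [Pad14] and Dardha and Gay [DG18] refined the method. Van den Heuvel and Pérez [HP24] brought it to asynchronous sessions with recursion in APCP. Their main results say that a closed, well-typed process is deadlock free and, more strongly, *reactive*: its pending communications can eventually take place.

This paper asks how far the hypothesis of these results can be weakened. The question has two parts.

**Completeness.** APCP fixes one priority for each action across all branches of a choice. It also raises all priorities of a recursive process by a common amount at each unfolding. Later work is more flexible: Mordido and Pérez [MP25], for example, give each channel its own arithmetic progression of priorities. These are sufficient conditions, and we know of no converse for any of them. We show that APCP's priority conditions on sending and receiving lose nothing. Once recursion and unused branches are treated differently, they characterize reactivity.

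**Finite descriptions.** Reactivity is not semi-decidable, so a complete system must admit typings that cannot be checked. We therefore single out the typings definable in Presburger arithmetic and ask when they suffice. Most of the technical work goes into this question.

**Contributions.** We introduce IPCP (*Indexed Priority-based Classical Processes*) and prove the following.

1. A program is typable if and only if it is reactive. In that case every fair run consumes every prefix that becomes unguarded (Theorem 3.8).
2. Presburger typings can be checked (Proposition 4.2). Every closed process typable in APCP has one, and the inclusion is strict (Theorem 4.3).
3. A program with finite session types is reactive if and only if it has a Presburger typing, and deciding this is EXPTIME-complete (Theorem 5.2). Such programs may branch, delegate, and build cyclic networks of unbounded size.
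4. A periodic network is reactive if and only if it has a Presburger typing, and deciding this is coNP-complete (Theorem 5.7). This class generalizes Milner's cyclic scheduler, the main example of [HP24].

Items 1 and 2 imply the deadlock-freedom and reactivity guarantees of APCP. Our proofs do not use those results.

**Organization.** Section 2 gives examples. Section 3 defines IPCP and proves it sound and complete. Section 4 introduces Presburger typings and embeds APCP. Section 5 treats the two decidable classes. Section 6 discusses related work, and Section 7 concludes.

## 2. Motivating Examples

We write $x!\ell\cdot P$ for a non-blocking selection of label $\ell$ on $x$, in parallel with $P$. We write $x?\{i:P_i\}$ for a blocking branch on $x$. When the label is irrelevant we write $x!\cdot P$ and $x?;P$. The restriction $(\nu xy)$ makes $x$ and $y$ the two ends of a session. The basic deadlock is

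$$\mathit{Dead}=(\nu xy)(\nu uv)\,(x?;u!\cdot\mathbf 0\parallel v?;y!\cdot\mathbf 0).$$

### 2.1. An Order that Depends on a Label

Two processes exchange messages on sessions $(a,a')$ and $(c,c')$. A label tells them who goes first:

$$L=k?\{\mathsf l:\ a!\cdot c?;\mathbf 0,\ \ \mathsf r:\ c?;a!\cdot\mathbf 0\},\qquad R=k'?\{\mathsf l:\ a'?;c'!\cdot\mathbf 0,\ \ \mathsf r:\ c'!\cdot a'?;\mathbf 0\}.$$

Close the system by sending the same label to $k$ and $k'$. It then runs to completion. APCP rejects it: branch $\mathsf l$ of $R$ requires the priority of $a$ to be below that of $c$, and branch $\mathsf r$ of $L$ requires the opposite.

In IPCP, the type of $k$ records which labels can arrive. If the label is $\mathsf l$, we give $k$ and $k'$ priority 1, $a$ priority 2, and $c$ priority 3. If $L$ and $R$ are definitions called once with each label, the two calls receive different types.

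### 2.2. A Ring with Unequal Rates

Consider

$$\mathit{Dbl}(x,y)\triangleq x?;\,y!\cdot y!\cdot\mathit{Dbl}\langle x,y\rangle,\qquad \mathit{Echo}(u,v)\triangleq u?;\,v!\cdot\mathit{Echo}\langle u,v\rangle .$$

Connect $y$ to $u$ and $v$ to $x$, and send one initial message on $y$. The number of messages in transit grows without bound. One process uses the two sessions at the same rate and the other does not, so it is natural to index types by message numbers. For $n\ge1$, let

$$D_n=\oplus^{2n}\{\ell:D_{n+1}\},\qquad C_n=\oplus^{2n+1}\{\ell:C_{n+1}\},$$

where superscripts are priorities. The $n$-th call of *Dbl* has parameter types $(\overline{C_n},D_{2n})$, and the $n$-th call of *Echo* has $(\overline{D_n},C_n)$. The two receives require $2n+1<4n$ and $2n<2n+1$. Both inequalities hold, and this is a Presburger typing.

## 3. IPCP: Indexed Priority-based Classical Processes

### 3.1. The Process Language

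Processes are those of APCP, with recursion written as named definitions.

**Definition 3.1 (Programs).** Processes are given by

$$\begin{aligned}P,Q::={}&x[a,b]\ \mid\ x(y,z);P\ \mid\ x[b]\triangleleft\ell\ \mid\ x(z)\triangleright\{i:P_i\}_{i\in I}\\ \mid{}&(\nu xy)P\ \mid\ P\parallel Q\ \mid\ \mathbf 0\ \mid\ [x\leftrightarrow y]\ \mid\ X\langle\tilde x\rangle .\end{aligned}$$

The first four forms are the *prefixes* (send, receive, selection, branch), and $x$ is their *subject*. The last two are *forwarders* and *calls*. Label sets are finite and nonempty.

A *program* is a finite set of definitions $X(\tilde x)\triangleq P_X$ with distinct parameters and $\mathrm{fn}(P_X)\subseteq\tilde x$. One definition, $\mathit{Main}$, has no parameters. Names are used affinely:

- parallel components have disjoint free names;
- the names in a send, selection, forwarder or call are distinct;
- the subject of a receive or branch is not free in its continuations.

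Every closed process typable in APCP is such a program. Its typing enforces affinity, and the body of $\mu X(\tilde z);P$ has no free names outside $\tilde z$, so it can be made a definition. The notation of Section 2 abbreviates continuation passing:

$$x!\ell\cdot P=(\nu x'b)(x[b]\triangleleft\ell\parallel P\{x'/x\}),\qquad x?\{i:P_i\}=x(x')\triangleright\{i:P_i\{x'/x\}\}.$$

**Operational semantics.** A *thread* is an occurrence of a prefix, forwarder or call. A *state* consists of finitely many disjoint pairs of names, called *links*, and finitely many threads. The threads have pairwise disjoint free names, all of which are linked.

To *spawn* a process is to split its parallel compositions, drop each $\mathbf 0$, turn each unguarded restriction into a link between fresh names, and add the resulting threads to the state. The initial state is obtained by spawning $P_{\mathit{Main}}$. There are four kinds of step, each of which *consumes* the threads it mentions.

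1. Given a link $\{x,y\}$ and threads $x[a,b]$ and $y(u,v);Q$, remove the link and spawn $Q\{a/u,b/v\}$.
2. Given a link $\{x,y\}$ and threads $x[b]\triangleleft j$ and $y(v)\triangleright\{i:Q_i\}_{i\in I}$ with $j\in I$, remove the link and spawn $Q_j\{b/v\}$.
3. Given a thread $[x\leftrightarrow y]$, remove $\{x,y\}$ if it is a link. Otherwise replace the links $\{x',x\}$ and $\{y,y'\}$ by $\{x',y'\}$.
4. Given a thread $X\langle\tilde a\rangle$, spawn $P_X\{\tilde a/\tilde x\}$.

Steps 1 and 2 are *communications*. This is APCP's reduction semantics on processes of the form $(\nu x_1y_1)\cdots(\nu x_ky_k)(T_1\parallel\dots\parallel T_m)$. The only difference is that unfolding a call and discarding a looped forwarder count as steps, where APCP uses structural congruence.

A thread is *enabled* if some step consumes it. By affinity, it then stays enabled until it is consumed.

**Definition 3.2 (Reactivity).** A *run* is a finite or infinite sequence of steps from the initial state. It is *fair* if every thread that becomes enabled is consumed. It is *exhaustive* if every thread that occurs in it is consumed. A program is *reactive* if, in every reachable state, each thread can be consumed by some finite sequence of steps.

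A reactive program is deadlock free: every reachable state that contains a thread has a step. Prefixes in branches that are never selected impose no obligation.

### 3.2. The Type System

**Definition 3.3 (Type Structures).** A *type structure* is a set $\mathcal T$ with an involution $A\mapsto\overline A$ and a self-dual element $\bullet$. Every other element has a *head* of one of the forms

$$A\otimes^oB,\qquad A\mathbin{⅋}^oB,\qquad \oplus^o\{i:A_i\}_{i\in J},\qquad \&^o\{i:A_i\}_{i\in J},$$

with components in $\mathcal T$ and priority $o\in\mathbb N$. The head of $\overline A$ is obtained from that of $A$ by exchanging $\otimes$ with $⅋$ and $\oplus$ with $\&$, and dualizing the components. We write $\mathrm{pr}(A)$ for the priority of the head, and set $\mathrm{pr}(\bullet)=\omega$.

We denote a type by its head when no confusion arises. A context $\Gamma$ assigns types to finitely many names, and all other names have type $\bullet$. The least priority of a type in $\Gamma$ is $\mathrm{pr}(\Gamma)$.

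Judgments $\vdash_tP::\Gamma$ carry a *stamp* $t\in\mathbb N$. They are relative to a set $\Phi$ of triples $(X,t,\tilde A)$, which lists the permitted uses of each definition. **Every judgment requires $t<\mathrm{pr}(\Gamma)$.** The rules are as follows.

$$\frac{o<\mathrm{pr}(A),\mathrm{pr}(B)}{\vdash_t x[y,z]::x:A\otimes^oB,\ y:\overline A,\ z:\overline B}\ \text{(send)}\qquad \frac{\vdash_tP::\Gamma,y:A,z:B\qquad o<\mathrm{pr}(\Gamma)}{\vdash_t x(y,z);P::\Gamma,\ x:A\mathbin{⅋}^oB}\ \text{(recv)}$$

$$\frac{j\in J\qquad o<\mathrm{pr}(A_j)}{\vdash_t x[z]\triangleleft j::x:\oplus^o\{i:A_i\}_{i\in J},\ z:\overline{A_j}}\ \text{(sel)}\qquad \frac{J\subseteq I\qquad\forall i\in J.\ \vdash_tP_i::\Gamma,z:A_i\qquad o<\mathrm{pr}(\Gamma)}{\vdash_t x(z)\triangleright\{i:P_i\}_{i\in I}::\Gamma,\ x:\&^o\{i:A_i\}_{i\in J}}\ \text{(bra)}$$

$$\frac{\vdash_tP::\Gamma\qquad\vdash_tQ::\Delta}{\vdash_tP\parallel Q::\Gamma,\Delta}\ \text{(par)}\qquad \frac{\vdash_tP::\Gamma,x:A,y:\overline A}{\vdash_t(\nu xy)P::\Gamma}\ \text{(res)}\qquad \frac{}{\vdash_t\mathbf 0::\emptyset}\ \text{(inact)}$$

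$$\frac{}{\vdash_t[x\leftrightarrow y]::x:\overline A,\ y:A}\ \text{(fwd)}\qquad \frac{(X,t',\tilde A)\in\Phi\qquad t<t'}{\vdash_tX\langle\tilde x\rangle::\tilde x:\tilde A}\ \text{(call)}$$

**Definition 3.4 (Typings).** A *typing* of a program is a pair $(\mathcal T,\Phi)$ such that $(\mathit{Main},0,())\in\Phi$, and $\vdash_tP_X::\tilde x:\tilde A$ is derivable for every $(X,t,\tilde A)\in\Phi$.

Apart from the stamps, the rules differ from APCP's in two places. Rule (bra) allows unused branches, as in Gay and Hole's subtyping [GH05]. Rule (call) replaces the common lift of priorities by an arbitrary invariant $\Phi$. Stamps prevent a name of finite priority from being passed along calls forever, as in $X(x)\triangleq X\langle x\rangle$.

Two facts follow by induction on derivations. Derivations are closed under injective renaming. Also, if $\vdash_tP::\Gamma$, then every name whose type is not $\bullet$ is free in $P$; we call this the *support property*.

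### 3.3. Type Preservation and Reactivity

Fix a typing. A state is *typed* by a map $\tau$ from linked names to types, together with a stamp for each thread, if:

- linked names have dual types;
- each thread $T$ with stamp $t$ satisfies $\vdash_tT::\tau|_{\mathrm{fn}(T)}$;
- a name that is free in no thread has type $\bullet$.

**Lemma 3.5 (Type Preservation).** *The states of a run can be typed so that names keep their types and threads keep their stamps. Initial threads have stamp 0. Threads spawned by a communication inherit the receiver's stamp, and threads spawned by a call have a larger stamp than the call.*

*Proof.* Suppose we spawn a process $Q$ with $\vdash_tQ::\tau|_{\mathrm{fn}(Q)}$. Inversion of (par), (res) and (inact) gives dual types to each new link and types the new threads with stamp $t$. By the support property, names that end up in no thread have type $\bullet$. This covers the initial state. It remains to examine the steps.

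In step 1, $\tau(x)$ has a head $A\otimes^oB$, with $\tau(a)=\overline A$ and $\tau(b)=\overline B$. By duality, the premise of (recv) types $Q$ with $u:\overline A$ and $v:\overline B$. Renaming gives the judgment needed to spawn $Q\{a/u,b/v\}$.

Step 2 is similar. By duality, the selected label is among those typed by (bra).

In step 3, $\tau(x')=\overline{\tau(x)}=\tau(y)=\overline{\tau(y')}$, so the new link has dual types.

In step 4, rule (call) provides $(X,t',\tau(\tilde a))\in\Phi$ with $t'>t$. Definition 3.4 then types the body with stamp $t'$. ∎

**Theorem 3.6 (Soundness).** *Every fair run of a typable program is exhaustive.*

*Proof.* Type the run by Lemma 3.5. We first observe that, for each $n$, only finitely many threads have stamp below $n$. Each activation of a definition contributes at most $N$ threads, where $N$ bounds the size of the bodies, and they all have the same stamp. Each call among them starts at most one further activation, with a larger stamp. So the activations with stamp below $n$ form a finitely branching tree of depth at most $n$.

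Call a thread *stuck* if it is never consumed, and suppose that one exists. Calls and forwarders are always enabled, so stuck threads are prefixes. Choose a stuck thread $T$ whose subject $x$ has the least priority $o$. By the observation, some state contains $T$ and has the property that no thread with stamp below $o$ is consumed later.

Let $y$ be linked to $x$ in that state. Since $\mathrm{pr}(\tau(y))=o$, the name $y$ is free in some thread $T'$, and the stamp of $T'$ is below $o$. Hence $T'$ is stuck, and its subject has priority at least $o$.

In each of the four prefix rules, every free name other than the subject has a larger priority than the subject. So $y$ is the subject of $T'$. By duality, $T$ and $T'$ can communicate, which contradicts fairness. ∎

### 3.4. Completeness

For the converse, we take the priority of a communication to be the time at which it occurs.

**Theorem 3.7 (Completeness).** *A program with an exhaustive run is typable.*

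*Proof.* Number the steps of the run from 1, and regard the initial spawning as step 0. Fresh names are never reused. Let $\mathcal T$ consist of all finite and infinite type trees.

*Construction of the types.* Each link $\{x,y\}$ has two orientations, $(x,y)$ and $(y,x)$. We follow an oriented link through the run. It continues unchanged through steps that do not touch it. When a forwarder merges $\{x',x\}$ and $\{y,y'\}$, both $(x',x)$ and $(y,y')$ continue as $(x',y')$, and their reverses continue as $(y',x')$.

An oriented link receives the same tree as its continuation. If it never reaches a communication, its tree is $\bullet$. Suppose that step $m$ is a communication on $\{x,y\}$ with send $x[a,b]$, and that $a',b'$ are then linked to $a,b$. Put

$$\tau(x,y)=\tau(a',a)\otimes^m\tau(b',b),\qquad \tau(y,x)=\tau(a,a')\mathbin{⅋}^m\tau(b,b').$$

For a selection $x[b]\triangleleft j$, put $\tau(x,y)=\oplus^m\{j:\tau(b',b)\}$ and $\tau(y,x)=\&^m\{j:\tau(b,b')\}$.

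These equations are guarded, so they determine the trees. By coinduction, opposite orientations have dual trees. While $x$ remains linked, $(x,y)$ continues with first component $x$. We may therefore write $\tau(x)$ for its tree. The construction gives three facts.

- (F1) Linked names have dual types. So do the two names of a forwarder thread, because that thread is eventually consumed.
- (F2) If $x$ is linked after step $n$, then $\mathrm{pr}(\tau(x))>n$.
- (F3) If $x$ is linked but free in no thread, then $\tau(x)=\bullet$, because $x$ can never be used again.

*Construction of the derivations.* Let $\Phi$ contain $(\mathit{Main},0,())$, and $(X,m,\tau(\tilde a))$ whenever step $m$ consumes $X\langle\tilde a\rangle$. Suppose that $Q$ is spawned at step $n$, or is a component met during that spawning. We show, by induction on the size of $Q$, that

$$\vdash_tQ::\tau|_{\mathrm{fn}(Q)}\qquad\text{for all }t\le n.$$

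The stamp condition follows from (F2). The cases of $\mathbf 0$, parallel composition, restriction and forwarders follow from (F1), (F3) and the induction hypothesis. Otherwise $Q$ is a call or a prefix, and it is consumed at some step $m>n$.

- If $Q$ is a call, rule (call) applies with $t'=m$.
- If $Q$ is a send or selection, its subject has the required head, with priority $m$. Its other names are still linked after step $m$, so (F2) gives the priority condition.
- If $Q$ is a receive or branch, its subject has priority $m$, and (F2) gives the priority condition in the same way. For a branch, take $J$ to consist of the selected label. The continuation is spawned at step $m$, and the induction hypothesis types it with stamp $t$. Names that it does not use have type $\bullet$ by (F3). Renaming the received names gives the premise of the rule.

Finally, apply this claim with $t=n$ to $P_{\mathit{Main}}$ and to each body spawned by a call. Unused parameters have type $\bullet$ by (F3). This verifies Definition 3.4. ∎

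**Theorem 3.8 (Exactness).** *For every program, the following are equivalent:*

- *(a) it is typable;*
- *(b) every fair run is exhaustive;*
- *(c) it is reactive;*
- *(d) some run is exhaustive.*

*Proof.* Theorem 3.6 gives (a)⇒(b), and Theorem 3.7 gives (d)⇒(a). For (b)⇒(c), extend any finite run to a fair one by always consuming an oldest enabled thread. For (c)⇒(d), build a run by repeatedly appending a finite sequence of steps that consumes an oldest thread. In both constructions, each thread has only finitely many threads that are at least as old. ∎

## 4. Presburger Typings

We now restrict attention to typings with finite descriptions. Presburger arithmetic is the first-order theory of $(\mathbb N,+,<)$. It is decidable, and its existential fragment is in NP [Haa18].

### 4.1. Type Checking

**Definition 4.1.** A *Presburger typing* is a typing with $\mathcal T\subseteq\mathbb N^k$ for some $k$, and with finitely many labels, in which the following are given by Presburger formulas: the set $\mathcal T$, duality, the form of heads, priorities, components, and the triples in $\Phi$ for each $X$.

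**Proposition 4.2.** *It is decidable whether given formulas constitute a Presburger typing of a given program.*

*Proof.* For each subprocess $Q$ with free names $\tilde x$, we build by recursion a formula in $t$ and $\tilde A$ that expresses $\vdash_tQ::\tilde x:\tilde A$. Each construct has one rule. By the support property and affinity, the free names determine the split in (par). The types of received names are components of the subject's type, and there are finitely many forms of head. Rules (res) and (call) need existential quantifiers, and (call) uses the formula for $\Phi$. Definitions 3.3 and 3.4 thus become a Presburger sentence. ∎

### 4.2. From APCP to IPCP

We recall the rules of APCP [HP24, §3.2]. Its types are finite terms built from the four connectives, $\bullet$, variables, and contractive recursion $\mu X.A$. It sets $\mathrm{pr}(\mu X.A)=\mathrm{pr}(A)$ and $\overline{\mu X.A}=\mu X.\overline A$. We take types in contexts to be closed. The lift ${\uparrow^d}C$ adds $d$ to every priority in $C$, and

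$$\mathrm{unfold}^d(\mu X.A)=A\{{\uparrow^d}(\mu X.A)/X\}.$$

The typing rules are those of Section 3.2 without stamps, with $J=I$, and with two rules in place of (call).

- A definition $\mu X(\tilde z);P$ has a context $\tilde z:\tilde C_X$ of types that begin with $\mu$. Its body must have context $\tilde z:\mathrm{unfold}^{d_X}(\tilde C_X)$, for a *lifter* $d_X$ above all priorities in $\tilde C_X$.
- A call $X\langle\tilde y\rangle$ has context $\tilde y:{\uparrow^e}\tilde C_X$ for some $e\in\mathbb N$.

The two ends of a session may be unfolded with different lifters, so we cannot reuse the priorities of an APCP derivation as they stand. We keep only their order, and rescale them at each unfolding.

**Theorem 4.3.** *Every closed process typable in APCP has a Presburger typing. The converse fails.*

*Proof.* Section 2.1 refutes the converse. For the inclusion, fix an APCP derivation with distinct recursion variables. Let $K\ge2$ exceed twice every priority and lifter in it. For a map $f$ on numbers, $f(C)$ denotes the result of applying $f$ to each priority in $C$. Let $\iota(p)=K(p+1)$.

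*Types.* For a *level* $\beta\ge1$ and a closed type $C$ with all priorities below $\beta$, define

$$\begin{aligned}\langle\bullet\rangle_\beta&=\bullet,\\ \langle C\rangle_\beta&=(C,\beta)&&\text{if }C\text{ begins with a connective},\\ \langle C\rangle_\beta&=\big\langle\mathrm{unfold}^{K\beta}(\iota(C))\big\rangle_{3K\beta}&&\text{if }C\text{ begins with }\mu.\end{aligned}$$

In the last clause, the new priorities are at most $2K\beta$. The recursion terminates by contractiveness.

The dual of $(C,\beta)$ is $(\overline C,\beta)$. The head of $(C_1\otimes^oC_2,\beta)$ is $\langle C_1\rangle_\beta\otimes^{\beta+o}\langle C_2\rangle_\beta$, and the other connectives are treated likewise. The translation commutes with duality, and $\mathrm{pr}\langle C\rangle_\beta\ge\beta$. If $C$ begins with $\mu$, then $\mathrm{pr}\langle C\rangle_\beta\ge3K\beta$. Hence

$$o<\beta\ \text{ and }\ o<\mathrm{pr}(C)\quad\text{imply}\quad\beta+o<\mathrm{pr}\langle C\rangle_\beta.\tag{$*$}$$

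*Invariant.* Let $S_X$ be the set of priorities in $\tilde C_X$. Let $\Phi$ contain $(\mathit{Main},0,())$ and all triples

$$\big(X,\ 3K\beta-1,\ \langle f(\tilde C_X)\rangle_\beta\big),\qquad f:S_X\to[0,\beta)\ \text{strictly increasing}.$$

*Claim.* Let $g:[0,K)\to[0,\beta)$ be strictly increasing, and let $t<\beta$. Take the APCP derivation of a body, treating nested definitions as calls with $e=0$. Replacing each type $C$ by $\langle g(C)\rangle_\beta$ gives an IPCP derivation with stamp $t$.

Indeed, equalities and dualities between types are preserved. The priority conditions follow from $(*)$, and the stamp conditions from $t<\beta$. A call with types ${\uparrow^e}\tilde C_Y$ is justified by the triple with $f(p)=g(p+e)$, whose stamp $3K\beta-1$ exceeds $t$. This proves the claim.

For $\mathit{Main}$, apply the claim with the identity map, level $K$ and stamp 0. For a triple given by $X$, $\beta$ and $f$, put

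$$g(p)=\iota(f(p)),\qquad g(p+d_X)=\iota(f(p))+K\beta\qquad(p\in S_X).$$

Since $d_X$ exceeds every element of $S_X$, this partial map is well defined and strictly increasing. Its values are multiples of $K$ in $[K,2K\beta]$. It therefore extends to a strictly increasing map $g:[0,K)\to[0,3K\beta)$. By construction,

$$g\big(\mathrm{unfold}^{d_X}(\tilde C_X)\big)=\mathrm{unfold}^{K\beta}\big(\iota(f(\tilde C_X))\big).$$

The claim, at level $3K\beta$ and stamp $3K\beta-1$, now types $P_X$ with parameter types $\langle f(\tilde C_X)\rangle_\beta$, as required.

*Definability.* With priorities erased, the types of the derivation generate finitely many shapes under unfolding, duality and taking components. Restrict the structure to these shapes, and code $(C,\beta)$ by its shape, its vector of priorities, and $\beta$. Since $K$ is constant, all operations above are affine on each shape. Each map $f$ is described by finitely many numbers. So the typing is Presburger. ∎

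## 5. Completeness and Decidability of Presburger Typings

We give two classes on which Presburger typings capture reactivity exactly. The first allows arbitrary process behavior but has finite sessions. The second has infinite sessions but a fixed network without choices.

### 5.1. Finite Sessions

**Definition 5.1.** A program has *finite sessions* if it is typable by the rules of Section 3.2 with priorities and stamps erased, with finite trees as types, with $J=I$ in (bra), and with one tuple of types per definition. As input to an algorithm, it comes annotated with the types of its parameters and restricted names, written as trees.

Recursion in processes is unrestricted, so such a program can create infinitely many sessions and threads.

**Theorem 5.2.** *A program with finite sessions is reactive if and only if it has a Presburger typing. Deciding this is EXPTIME-complete.*

Let $s$ bound the number of connectives in an annotation. Let $\mathcal T_s$ consist of the finite type trees with at most $s$ connectives in which each choice has a single label, taken from the program, and priorities increase strictly from the root downwards. This structure has finitely many shapes, so it is Presburger definable.

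**Lemma 5.3.** *A reactive program with finite sessions has a typing over $\mathcal T_s$.*

*Proof.* Consider the typing that Theorem 3.7 builds from an exhaustive run. Its choices have single labels, and its priorities increase by (F2).

The proof of Lemma 3.5, with priorities erased, gives each name $x$ of the run a fixed finite type $\sigma(x)$ with at most $s$ connectives. These types are dual across links and forwarders. So the $\sigma$-type of the first component of an oriented link is unchanged along its continuations. At a communication, the transmitted names have the components of that type, or their duals. Induction on $\sigma(x)$ shows that $\tau(x)$ has no more connectives than $\sigma(x)$. ∎

**The priority game.** It is not enough to order priorities consistently. We must also avoid placing infinitely many of them below a fixed one. We enforce this with a game that marks the current priorities and waits for all marks to disappear, in the manner of the breakpoint construction [MH84].

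In a derivation of a body over $\mathcal T_s$, every type is, up to duality, a subtree of the type of a parameter or restricted name. So the derivation has at most $L$ distinct priorities, for some $L\ge1$ polynomial in the input. The *normal form* of a tuple of types replaces its $r$ distinct priorities by their ranks $1,\dots,r$.

A *position* is a triple $(X,\tilde A,m)$, where $\tilde A$ is a tuple in normal form for the parameters of $X$ and $0\le m\le r$. It is *accepting* if $m=0$. Put $\hat m=m$ if $m>0$, and $\hat m=r$ otherwise. The $\hat m$ least priorities are *marked*. Play starts at $(\mathit{Main},(),0)$, and a move has three parts.

1. Prover chooses a strictly increasing $g:\{0,\dots,r\}\to\{0,\dots,L\}$ with $g(0)=0$. She also chooses a *sketch*: a derivation of $P_X::\tilde x:g(\tilde A)$ over $\mathcal T_s$ with priorities in $\{1,\dots,L\}$, in which stamps are ignored and every call is an axiom.
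2. Refuter chooses a call in the sketch, say of $Y$ with types $\tilde B$.
3. The next position consists of $Y$, the normal form of $\tilde B$, and the number $m'$ of distinct priorities in $\tilde B$ that are at most $g(\hat m)$.

A player who cannot move loses. Prover wins an infinite play if it visits accepting positions infinitely often.

This is a Büchi game of exponential size. Büchi games can be solved in time polynomial in their size, and the winner has a positional strategy [GTW02].

**Lemma 5.4.** *If the program has a typing over $\mathcal T_s$, then Prover wins.*

*Proof.* Prover maintains a triple $(X,t,\tilde A^\circ)\in\Phi$ whose types have the current normal form. She plays its derivation, with priorities replaced by their ranks. She then continues with the triple that justifies Refuter's call.

Stamps increase strictly along the play. Each stamp is below all priorities in $\tilde A^\circ$, because priorities increase down the trees. During a sequence of non-accepting positions, the greatest marked priority of $\tilde A^\circ$ exists and does not increase. Such a sequence is therefore finite. ∎

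**Lemma 5.5.** *If Prover wins, then the program has a Presburger typing.*

*Proof.* Fix a positional winning strategy, and consider only the positions reachable under it. No cycle among them avoids the accepting positions.

Let $h(v)\ge1$ be the greatest number of positions on a path that starts at $v$, follows the strategy, and has no accepting position after $v$. Let $H$ be the maximum of $h$. If $v\to v'$ and $v'$ is not accepting, then $h(v')<h(v)$. Put $\kappa=L+1$.

We put $(X,t,\tilde A^\circ)$ in $\Phi$ when the following holds for some position $v=(X,\tilde A,m)$. The tuple $\tilde A^\circ$ has normal form $\tilde A$, and its priorities $p_1<\dots<p_r$, together with $p_0=t$, satisfy

$$p_j-p_{j-1}\ \ge\ \begin{cases}\kappa^{h(v)}&\text{if }j\le\hat m,\\ \kappa^{H+h(v)}&\text{if }j>\hat m.\end{cases}$$

This set is Presburger definable and contains $(\mathit{Main},0,())$.

Take such a triple, write $h=h(v)$, and let $g$ and the sketch be Prover's choice at $v$. Since $L\kappa^{e-1}+1\le\kappa^e$ for every $e\ge1$, the gaps leave room for a map $f:\{0,\dots,L\}\to\mathbb N$ with $f(0)=t+1$, with $f(g(j))=p_j$ for $j\ge1$, and with

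$$f(i)-f(i-1)\ \ge\ \begin{cases}\kappa^{h-1}&\text{if }i\le g(\hat m),\\ \kappa^{H+h-1}&\text{if }i>g(\hat m).\end{cases}$$

Apply $f$ to the sketch. This preserves the priority conditions and puts all priorities above $t+1$. To obtain a derivation with stamp $t$, it suffices to show that $(Y,t+1,f(\tilde B))\in\Phi$ for each call.

Let $v'$ be the position that the call leads to, and let $m'$ be its third component. In the sequence formed by $t+1$ and the priorities of $f(\tilde B)$, the first $m'$ gaps are at least $\kappa^{h-1}$. The remaining gaps are at least $\kappa^{H+h-1}$.

- If $m'>0$, then $h(v')\le h-1$, so these bounds suffice.
- If $m'=0$, all priorities are marked at $v'$, and every gap is at least $\kappa^H\ge\kappa^{h(v')}$. ∎

*Proof of Theorem 5.2.* By Lemmas 5.3–5.5 and Theorem 3.8, three conditions coincide: reactivity, a win for Prover, and Presburger typability. Solving the game gives the upper bound.

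For hardness, take an alternating Turing machine that uses polynomially many binary cells, say $n$. Assume that all its paths halt and that each non-halting configuration has two successors. Acceptance by such machines is EXPTIME-hard [CKS81].

We transmit bits on sessions of type $\oplus\{0:\bullet,1:\bullet\}$. For each state $q$ and head position $i$, a definition $X_{q,i}(b_1,\dots,b_n,r)$ receives the tape on the $b_j$ and reports acceptance on $r$.

If $q$ is halting, it receives all the bits in parallel and sends its verdict. Otherwise it branches on $b_i$, and in each branch runs the following in parallel:

- for each $j\ne i$, a thread that receives $b_j$ and copies it to two fresh sessions;
- two selections carrying the bits written by the two transitions;
- two calls for the successor configurations, with fresh result sessions;
- a thread that receives both results and sends their conjunction or disjunction on $r$.

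$\mathit{Main}$ supplies the initial tape and waits for the verdict. It continues as $\mathbf 0$ on acceptance and as $\mathit{Dead}$ on rejection. The program has polynomial size and finite sessions.

By induction on the computation tree, each call can be run until its tape and all its threads are consumed, except for the selection of the correct verdict. So acceptance gives an exhaustive run, and rejection makes $\mathit{Dead}$ reachable. ∎

### 5.2. Periodic Networks

**Definition 5.6.** A *periodic network* has finitely many actors and sessions. Each session has two *ends* $e$ and $\bar e$, and each end belongs to one actor. Actor $a$ executes an infinite word $u_av_a^\omega$ of actions $e!$ and $e?$ on its ends, each of which occurs in $v_a$. For every $n$, the $n$-th actions on $e$ and on $\bar e$ have opposite directions.

As a program, the network has one definition $X_{a,j}$ for each position $j$ in $u_av_a$, with the ends of $a$ as parameters. Its body is $e!\cdot X_{a,j'}\langle\tilde e\rangle$ or $e?;X_{a,j'}\langle\tilde e\rangle$, where $j'$ is the next position in the loop or its prefix. $\mathit{Main}$ creates the sessions and calls every $X_{a,1}$.

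The ring of Section 2.2 has this form, up to the placement of calls. So does Milner's scheduler with periodic workers, if we also identify its labels.

**Theorem 5.7.** *A periodic network is reactive if and only if it has a Presburger typing. Deciding this is coNP-complete.*

We record dependencies in a finite multigraph whose vertices are the sessions. Each arc $c\to d$ carries a monotone function $g:\mathbb N_{\ge1}\to\mathbb N$.

- Each session has a loop with $g(m)=m-1$.
- For distinct ends $e,f$ of the same actor, there is an arc from the session of $e$ to that of $f$. Consider the last receive on $e$ before the $m$-th action on $f$. Then $g(m)$ is its index among the actions on $e$, or 0 if there is no such receive.

Each $g$ has a period $k\ge1$ and a rational *slope* $\rho\ge0$ such that $g(m+k)=g(m)+\rho k$ for all large $m$. The threshold and the period are polynomial in the size of the network.

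An *event* $(c,n)$ is the $n$-th communication on session $c$. A *schedule* is a family of functions $p_c:\mathbb N_{\ge1}\to\mathbb N_{\ge1}$ such that

$$p_c(g(m))<p_d(m)\qquad\text{for every arc }c\to d\text{ and every }m\text{ with }g(m)\ge1.$$

We call $(d,m)$ the *target* of this constraint and $(c,g(m))$ its *source*. The loops make each $p_c$ strictly increasing.

**Lemma 5.8.** *A reactive network has a schedule. A Presburger definable schedule yields a Presburger typing.*

*Proof.* In an exhaustive run every action is consumed. By induction on $n$, the $n$-th actions on the two ends of a session communicate with each other. A receive is consumed before any later action of its actor is spawned. So the step numbers of the events form a schedule. This includes the loop constraints, since one of the two actions of each event is a receive.

Now let $p$ be a definable schedule, and let $N$ exceed every $|u_a|+|v_a|$. Take types $(e,n)$, with dual $(\bar e,n)$. The head of $(e,n)$ is a selection or branch, according to the $n$-th action on $e$. It has continuation $(e,n+1)$ and priority $Np_c(n)$, where $c$ is the session of $e$.

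Consider position $k\ge1$ of the infinite word $u_av_a^\omega$. Let $n_e(k)$ be the index of the first action on $e$ at or after that position. Put into $\Phi$ the corresponding definition, with stamp $k$ and types $(e,n_e(k))$. Add $(\mathit{Main},0,())$. All of this is Presburger definable.

The stamp condition holds because, for $n=n_e(k)$,

$$k\le|u_a|+n|v_a|<Nn\le Np_c(n).$$

The loop constraints give the condition of (sel). The other arcs, together with the monotonicity of $p_c$, give the condition of (bra). Each call uses the triple with stamp $k+1$. ∎

**Lemma 5.9.** *If a schedule exists, then a Presburger definable schedule exists.*

*Proof.* Let $p$ be a schedule. We choose a growth rate for each session, extend $p$ periodically at these rates, and then repair finitely many constraints.

*Rates.* The product of the slopes around any cycle is at most 1. Otherwise the composite $G$ of its functions satisfies $G(m)\ge m$ for large $m$. The constraints give $p_c(G(m))<p_c(m)$, contradicting monotonicity.

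Let $\lambda_d$ be the greatest product of slopes along a walk ending at $d$, including the empty walk. It exists, is rational, and is at least 1. Every arc $c\to d$ satisfies $\lambda_c\rho\le\lambda_d$. Call the arc *tight* if equality holds.

Choose $R$ so that each $r_c=R/\lambda_c$ is a positive integer multiple of all the periods. Then there is $m_0\ge1$ such that every tight arc satisfies

$$g(m+r_d)=g(m)+r_c\qquad(m\ge m_0).$$

*Periodic extension.* Choose $\theta$ so large that $n_c=\#\{n:p_c(n)\le\theta\}$ is at least $m_0$ for every $c$. Since $p$ is a schedule, $g(n_d)\le n_c$ on every arc. Call the indices $n_c<n\le n_c+r_c$ the *window* of $c$. Let $D$ be the maximum of $p$ over all windows. Define $q_c(n)=p_c(n)$ for $n\le n_c$, and

$$q_c(n+kr_c)=p_c(n)+kD\qquad\text{for }n\text{ in the window and }k\ge0.$$

We check that $q$ satisfies every constraint of a tight arc. For targets with index at most $n_d$, it agrees with $p$ on both source and target.

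Otherwise the target is $(d,m+kr_d)$, with $m$ in the window of $d$. The source is $(c,g(m)+kr_c)$, and $g(m)\le g(n_d)+r_c\le n_c+r_c$. There are two cases.

- If $g(m)>n_c$, both values are those of $p$ shifted by $kD$, so the constraint holds.
- If $g(m)\le n_c$, the source has value at most $\max(\theta,kD)$. This is less than $p_d(m)+kD$.

*Repair.* We have $q_c(n)=(D/R)\lambda_cn+O(1)$. On an arc that is not tight, $\lambda_c\rho<\lambda_d$, so $q$ satisfies its constraints for all large $m$. Hence only finitely many constraints fail.

Choose $\theta'$ so that $p\le\theta'$ on the targets of all failed constraints. Put $p'=p$ on the finitely many events where $p\le\theta'$, and $p'=\theta'+q$ elsewhere. If the target of a constraint is among those events, so is its source, and the constraint holds as for $p$. If only the source is among them, it holds because $q\ge1$. If neither is, it holds as for $q$.

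So $p'$ is a schedule. For large $n$ it satisfies $p'_c(n+r_c)=p'_c(n)+D$, and it is therefore Presburger definable. ∎

*Proof of Theorem 5.7.* By Lemmas 5.8 and 5.9 and Theorem 3.8, three conditions coincide: reactivity, the existence of a schedule, and Presburger typability.

*Upper bound.* A *blockage* is a nonempty set $C$ of sessions, with numbers $m_c\ge1$ for $c\in C$, such that every $d\in C$ has an arc $c\to d$ with $c\in C$ and $g(m_d)\ge m_c$. We claim that a schedule exists exactly when there is no blockage.

Suppose that both exist, and choose $d\in C$ with $p_d(m_d)$ least. Its arc gives $p_c(m_c)\le p_c(g(m_d))<p_d(m_d)$, a contradiction.

Conversely, call an event *bad* if an infinite chain leads from it, each link going from the target of a constraint to its source. Each event is the target of finitely many constraints. If no event is bad, König's lemma bounds the lengths of the chains from each event. One plus the greatest such length is then a schedule. If some event is bad, let $C$ consist of the sessions with bad events, and let $m_c$ be the least bad index on $c$. Every bad event has a bad source, so this is a blockage.

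Each $g$ is given by a table of polynomial size and its periodic extension. The existence of a blockage is thus an existential Presburger sentence of polynomial size, and can be decided in NP.

*Hardness.* Take a 3-CNF formula with $k\ge2$ clauses. As in [SM73], let a number $n$ encode the assignment in which variable $j$ is true exactly when the $j$-th prime divides $n$.

Form a ring of $k$ actors, where actor $i$ receives on session $i-1$ and sends on session $i$, with indices modulo $k$. In its $n$-th round, it receives and then sends if $n$ satisfies clause $i$. Otherwise it sends and then receives. Its period is a product of at most three of these primes, so the network has polynomial size.

The arc from $i-1$ to $i$ has $g(n)=n$ if $n$ satisfies clause $i$, and $g(n)=n-1$ otherwise. The remaining arcs are loops or have $g=0$, so they cannot be used in a blockage. A blockage must therefore contain the whole ring, with all its numbers equal to some $n$ that satisfies every clause. Conversely, any such $n$ gives a blockage. The network is reactive exactly when the formula is unsatisfiable. ∎

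### 5.3. A Limit

Some restriction is needed in Theorems 5.2 and 5.7. This follows from the classical simulation of queue machines by communicating automata [BZ83].

**Proposition 5.10.** *The set of reactive programs is not recursively enumerable. Hence no type system with finite, decidably checkable typings is sound and complete for reactivity.*

*Proof.* Take a deterministic queue machine whose queue is never empty. At each step it reads one letter, appends a word, and changes state. Non-halting of such machines is not recursively enumerable.

Represent the queue by one session, and pass both ends to a definition $X_q$ for each state $q$. The body branches on the reading end, selects the appended letters on the writing end, and calls the next state. The body for the halting state is $\mathit{Dead}$. $\mathit{Main}$ writes the initial queue and calls the initial state.

If the machine runs forever, every letter is eventually read, and we obtain an exhaustive run. Otherwise $\mathit{Dead}$ is reachable. ∎

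## 6. Related Work

**Priorities.** The reading of priorities as times goes back to Kobayashi [Kob02]. Our rules for communication are APCP's [HP24], which build on [Pad14, DG18]. Padovani [Pad14] allows priorities to be shifted polymorphically, and uses *tickets* to stop a channel from being passed around forever. Our stamps serve the latter purpose. Mordido and Pérez [MP25] combine priority polymorphism and arithmetic priority sequences with context-free session types. These works establish soundness. Some concern richer languages than ours, and we do not claim embeddings of them. On the present language, Theorem 3.8 shows that IPCP accepts everything that any sound criterion for reactivity accepts.

**Complete type systems.** Dal Lago, de Visme, Mazza and Yoshimizu [DVMY19] characterize good behavior in a π-calculus by intersection types, using infinitely many derivations. Their property includes the possibility of reaching an idle process, whereas ours covers programs that communicate forever. Van Glabbeek, Höfner and Horne [GHH21], and Pischke and Yoshida [PY26], prove completeness results for synchronous multiparty sessions with a fixed set of participants. The latter also extracts types from a fair schedule and discards unused branches by subtyping, the two devices in Theorem 3.7. Our setting has asynchrony, delegation, and dynamic creation of processes and sessions.

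**Unbounded networks.** Kobayashi and Laneve [KL17] decide whether a recursive abstraction of a value-passing process contains a circular dependency. This gives a sound deadlock analysis for unbounded networks. Theorem 5.2 decides reactivity of the program itself. It accounts for name passing, for orders that depend on labels, and for infinite chains of waiting that contain no cycle. The invariant in Lemma 5.5 consists of gap-order constraints in the sense of Revesz [Rev93].

**Arithmetic indices and dataflow.** Das and Pfenning [DP20] refine session types with Presburger arithmetic. Baillot, Ghyselen and Kobayashi [BGK21] use indexed time bounds to analyze parallel complexity. Periodic networks are close to computation graphs [KM66] and cyclo-static dataflow [BELP96], where liveness tests and periodic schedules are classical topics. The contribution of Theorem 5.7 is that priority typing is complete for these networks, with no consistency assumption on their rates.

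## 7. Closing Remarks

We have strengthened the reactivity theorem of APCP to an equivalence. Typings definable in Presburger arithmetic retain decidable checking, strictly extend APCP, and are exact and decidable for finite sessions and for periodic networks. For these two classes, this also settles the question of inferring priorities, which [HP24] raises for APCP.

Our completeness results concern closed programs. They use the fact that enabled steps never conflict, so they do not cover nondeterministic choice or shared channels. Beyond APCP and the two classes, we can check a proposed Presburger typing, but we give no procedure that decides whether one exists.
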